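\documentclass[aps,pre,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\tb}{\overline{\tau}}

\begin{document}

\title{Driven diffusion on random substitution polymers: exact threshold, exponent and limit laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time law of an overdamped particle driven along a polymer generated by a primitive random substitution, at zero or positive temperature. The interaction defines a vector whose growth under the mean substitution matrix selects one of three regimes: normal diffusion, Gaussian diffusion with a logarithmic correction, or superdiffusion. In each regime we prove a functional limit theorem with convergence of all moments. For the expansion-modification polymer with expansion probability $p$, the transition occurs at $p=7/9$, and beyond it the mean square displacement has exponent $2H=2\ln(3p-1)/\ln(1+p)$. These values replace the threshold $5/6$ and the exponent previously deduced from a stable-law hypothesis. We disprove that hypothesis: the limit laws have tails of the form $\exp(-cz^{1/(1-H)})$, which are lighter than Gaussian. We also prove that the amplitude of the mean square displacement oscillates in $\ln t$.
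\end{abstract}

\maketitle

\section{Introduction}

Transport along heterogeneous chains, such as that of proteins along DNA, has motivated simple models in which an overdamped particle is pulled over a frozen random potential. Since genomic sequences have long-range correlations, one would like to know how such correlations affect the spreading of the particles.

Uncorrelated potentials were treated by H.~Kunz \emph{et al.}~\cite{Kunz} and by S.~I.~Denisov \emph{et al.}~\cite{Denisov}. In Ref.~\cite{SM}, R.~Salgado-Garc\'{\i}a and C.~Maldonado included correlations by writing the travel time as an ergodic sum over a random polymer. They obtained the diffusion coefficient when this sum obeys the central limit theorem (CLT). For the expansion-modification (E-M) polymer of W.~Li~\cite{Li} they assumed, by analogy with intermittent maps, that a stable law takes over when the correlations are not summable. With the correlation exponent of Ref.~\cite{SU},
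\begin{equation}\label{eq:beta}
\beta(p)=1-\frac{\ln|(2p-1)(3p-1)|}{\ln(1+p)},
\end{equation}
this gives a transition at $p=5/6$ and a diffusion exponent $2/(1+\beta)$ beyond it. The model was later extended to positive temperature, zero force and broadly distributed barriers~\cite{SG14,SM15,SG16}. As far as we know, the prediction for the E-M polymer has been neither proved nor revised.

Related fluctuation problems have been solved in other settings. H.~Kesten and B.~P.~Stigum~\cite{KS} showed that the composition of a whole generation of a branching process has three regimes, according to the sign of $|\lambda_2|^2-\lambda_1$, where $\lambda_1,\lambda_2$ are the leading eigenvalues of the mean matrix. See Ref.~\cite{KSH} for more general counts and Ref.~\cite{BL} for mutation models. J.~Barral and B.~Mandelbrot~\cite{BM} found the corresponding Brownian and non-Gaussian limit processes for signed cascades on a regular tree. A.~Bufetov and B.~Solomyak~\cite{BS} proved limit theorems along geometric sequences for deterministic substitutions. Finally, P.~W.~Messer \emph{et al.}~\cite{MLA} obtained three such regimes, in a continuum approximation, for the composition of a continuous-time relative of the E-M system. They left the scaling function of the strongly correlated regime undetermined.

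We use the martingales of Ref.~\cite{KS} and the hierarchical approximation of ergodic sums of Ref.~\cite{BS} to solve the transport problem for every primitive random substitution. The rules may have random length, the interaction may involve many monomers, and the particle may start at a typical site. For the E-M polymer we find the exact threshold and exponent, construct the limit process, and determine its tail exponent. The anomalous part of the prediction of Ref.~\cite{SM} turns out to be incorrect, including for the potential simulated there.

The model and the basic estimates are given in Sec.~\ref{sec:model}. Sec.~\ref{sec:normal} treats the Gaussian regimes and Sec.~\ref{sec:anom} treats anomalous diffusion, each ending with the E-M system. In Sec.~\ref{sec:concl} we compare with Ref.~\cite{SM}. Four appendices contain the longer calculations.

\section{The model}\label{sec:model}

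\subsection{The particle}

The position of the particle obeys
\begin{equation}
\gamma\,dX_t=[F_0-V'(X_t)]\,dt+\sqrt{2\gamma\Theta}\,d\mathcal B_t,\qquad X_0=0,
\end{equation}
where $\Theta\ge0$ is the thermal energy and $\mathcal B$ is a standard Brownian motion. The polymer is a sequence $\mathbf a\in\mathcal A^{\mathbb Z}$ over a finite alphabet, and $\sigma$ is the shift. In the cell $[nL,nL+L)$, the force $-V'$ is a fixed bounded function of $\sigma^n\mathbf a$ and of the position within the cell. The \emph{crossing time} $\tau(\mathbf a)$ is the first passage time from $0$ to $L$, averaged over the noise. All other averages are over both the polymer and the noise.

Call a function $f$ on $\mathcal A^{\mathbb Z}$ \emph{regular} if
\[
B:=2\sum_{n\ge1}\sup\{|f(\mathbf a)-f(\mathbf a')|:\ a_j=a'_j\text{ for }|j|<n\}<\infty .
\]
This includes all H\"older functions. We make the following assumptions.
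\begin{itemize}
\item If $\Theta=0$, then $F_0-V'$ is bounded below by a positive constant and $\tau$ is regular.
\item If $\Theta>0$, the force in a cell depends on finitely many monomers, and $\Phi(x):=V(x)-F_0x$ satisfies $\Phi(x)-\Phi(x')\le C-c(x-x')$ for $x'\le x$.
\end{itemize}
The last inequality holds for every $F_0>0$ if $V$ is bounded. For $\Theta>0$, regularity of $\tau$ is shown in Appendix~\ref{app:pos}. Throughout, $c$ and $C$ are positive constants that may change from line to line, and $\asymp$ denotes two-sided bounds up to such constants.

\subsection{The polymer}

A \emph{random substitution} $\vartheta$ replaces each letter $a$, independently, by a random nonempty word $\vartheta a$ of length at most $K$. For a vector $y\in\mathbb C^{\mathcal A}$ define
\[
(\M y)_a:=\E\sum_{b\in\vartheta a}y_b,\qquad
Q(y)_a:=\E\Big|\sum_{b\in\vartheta a}y_b-(\M y)_a\Big|^2,
\]
where letters are counted with multiplicity. We assume that the matrix $\M$ is primitive with leading eigenvalue $m>1$. Its positive right and left eigenvectors $\ell$ and $\pi$ are normalized by $\sum_a\pi_a=\pi\cdot\ell=1$. Then $(\M/m)^ky\to(\pi\cdot y)\ell$ exponentially fast.

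Let $f$ be regular. For a word $w$, let $S(w)$ be the sum of $f\circ\sigma^j$ over the sites $j$ of $w$, after padding $w$ on both sides with a fixed letter. Any other surroundings change this sum by at most $B$, so
\begin{equation}\label{eq:add}
\Big|S(w_1\cdots w_n)-\sum_{i=1}^nS(w_i)\Big|\le nB .
\end{equation}
Put $A_k(a):=\E S(\vartheta^ka)$. Let $\mathsf P$ be the spectral projector of $\M$ for the eigenvalues of modulus at least $\sqrt m$. Fix $\eta\in(1,\sqrt m)$ larger than the moduli of all other eigenvalues.

\begin{lemma}\label{lem:u}
There is a unique vector $u$ in the range of $\mathsf P$, linear in $f$, such that $A_k=\M^ku+O(\eta^k)$.
\end{lemma}

\begin{proof}
Conditioning on the first substitution and using Eq.~\eqref{eq:add} gives $A_{k+1}=\M A_k+e_k$ with $e_k$ bounded. Hence $(1-\mathsf P)A_k=O(\eta^k)$. On the range of $\mathsf P$, the powers of $\M^{-1}$ decay exponentially. With $u:=\mathsf PA_0+\sum_{j\ge0}\M^{-j-1}\mathsf Pe_j$ we get
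\[
\mathsf PA_k-\M^ku=-\sum_{j\ge k}\M^{k-j-1}\mathsf Pe_j=O(1).
\]
Uniqueness follows from $\eta<\sqrt m$.
\end{proof}

Two polymer ensembles are in use, and we treat both.

The \emph{bulk ensemble} is the shift-invariant frequency measure $\mu$~\cite{GS}, defined by $\int f\,d\mu=\lim_kA_k(a)/\E|\vartheta^ka|$. By Lemma~\ref{lem:u} this limit equals $\pi\cdot u$. An \emph{anchored ensemble} is a law $\nu$ of one-sided chains $a_0a_1\cdots$ that is invariant under $\vartheta$, as in Ref.~\cite{SU}. In that case the negative sites carry the padding letter.

In either ensemble, and for every $k$, the chain read from the origin can be represented as
\begin{equation}\label{eq:tiles}
a_0a_1a_2\cdots=w_0'\,w_1\,w_2\cdots .
\end{equation}
Here an ancestral chain $\mathbf b$ is drawn from the same ensemble, and the \emph{tiles} $w_i=\vartheta^kb_i$ of order $k$ are independent given $\mathbf b$. In an anchored ensemble $w_0'=w_0$. In the bulk, the joint law is weighted by $|w_0|/m^k$, and $w_0'$ is the suffix of $w_0$ that starts at a uniformly chosen site.

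To check the bulk statement, let $g$ depend on finitely many sites. Let $\hat g(\mathbf b)$ be its mean sum over the sites of $w_0$ in the chain $\vartheta^k\mathbf b$; this also depends on finitely many sites. The mean sum of $g$ over $\vartheta^{k+n}a$ equals that of $\hat g$ over $\vartheta^na$, up to an error bounded in $n$. Therefore $\int g\,d\mu=m^{-k}\int\hat g\,d\mu$, which is the claim.

\subsection{The three regimes}

From now on $f$ is centered, that is, $\pi\cdot u=0$. The case of interest is $f=\tau-\tb$ with $\tb:=\int\tau\,d\mu$. If $u\ne0$, the Jordan form of $\M$ gives
\begin{equation}\label{eq:jordan}
\M^ku=k^r\lambda^k\Big[\sum_je^{ik\varphi_j}u_j+o(1)\Big],\qquad \sqrt m\le\lambda<m .
\end{equation}
Here $r\ge0$ is an integer and the $u_j$ are eigenvectors for distinct eigenvalues $\lambda e^{i\varphi_j}$. In particular $|\M^ku|\asymp k^r\lambda^k$. The three regimes and their fluctuation scales are
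\begin{equation}
d_k:=\begin{cases}
m^{k/2}&\text{if }u=0\quad\text{(normal)},\\
(k+1)^{r+1/2}m^{k/2}&\text{if }u\ne0,\ \lambda^2=m\quad\text{(marginal)},\\
(k+1)^r\lambda^k&\text{if }u\ne0,\ \lambda^2>m\quad\text{(anomalous)}.
\end{cases}
\end{equation}

Let $S_n:=\sum_{j=0}^{\lfloor n\rfloor-1}f(\sigma^j\mathbf a)$ and $S_n^*:=\max_{j\le n}|S_j|$. Let $S^*(w)$ be the maximum of $|S|$ over the subwords of $w$. The following estimates are proved in Appendix~\ref{app:mom}.

\begin{lemma}\label{lem:mom}
In either ensemble, and for every $q\ge2$:
\begin{enumerate}
\item[(i)] $\big\||\vartheta^ka|\big\|_q\le Cq\,m^k$ and $\|S^*(\vartheta^ka)\|_q\le C_qd_k$. Outside the marginal regime $C_q\le Cq$. The same bounds hold for the weighted tile $w_0$.
\item[(ii)] $\|S_n^*\|_q\le C_qd_k$ for $n\le m^{k+1}$.
\item[(iii)] In the anomalous regime, $\PP[S^*_{xm^k}>C_x(m/\lambda)^jd_k]\le2e^{-cm^j}$ for $x>0$ and $0\le j\le k$.
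\item[(iv)] In the other two regimes, $\Var S(\vartheta^ka)/d_k^2\to\Sigma^2\ell_a$ for a constant $\Sigma\ge0$. In the marginal regime,
\begin{equation}\label{eq:Sigma}
\Sigma^2=\frac1{(2r+1)m}\sum_j\pi\cdot Q(u_j).
\end{equation}
\end{enumerate}
\end{lemma}

The next lemma, proved in Appendix~\ref{app:pos}, converts sums into positions. Let $v:=L/\tb$. Let $\tb_2$ be the $\mu$-average of the thermal variance of the passage time from $0$ to $L$, which is zero if $\Theta=0$.

\begin{lemma}\label{lem:pos}
For $f=\tau-\tb$,
\begin{equation}\label{eq:pos}
X_t-vt=-vS_{N_t}+v\,\widetilde{\mathcal B}(\zeta_t)+R_t .
\end{equation}
Here $\widetilde{\mathcal B}$ is a Brownian motion independent of the polymer, and $\sup_t|R_t|$ has all moments. As $t\to\infty$, $N_{tx}/t\to x/\tb$ and $\zeta_{tx}/t\to x\tb_2/\tb$ in probability, uniformly for bounded $x$. Moreover $\|X_t-vt\|_q\le C_qd_k$ for $t\le m^{k+1}$.
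\end{lemma}

Below, $\Rightarrow$ means convergence in law of processes indexed by $x\ge0$, for uniform convergence on bounded intervals.

\section{Normal Diffusion}\label{sec:normal}

\subsection{The Central Limit Theorem}

Put $l(n):=1$ in the normal regime and $l(n):=(\log_mn)^{2r+1}$ in the marginal one.

\begin{proposition}\label{prop:clt}
In these two regimes, and in either ensemble, $S_{nx}/\sqrt{n\,l(n)}\Rightarrow\Sigma\,\mathcal B_x$.
\end{proposition}

\begin{proof}
We cut the chain into so few tiles that the dependence among their ancestors is irrelevant. Use Eq.~\eqref{eq:tiles} with $k$ chosen so that $J:=n/m^k\asymp\ln\ln n$. Then $n\,l(n)\sim Jd_k^2$. Define
\[
Z_i:=\sum_{j=1}^i[S(w_j)-A_k(b_j)],\qquad
x_i:=\frac1J\sum_{j=1}^i\ell_{b_j},\qquad
n_i:=|w_0'w_1\cdots w_i| .
\]
Take $I=\lceil CJ\rceil$, with $C$ so large that $x_I$ exceeds the time horizon by at least one.

Given $\mathbf b$, the increments of $Z_i/(\sqrt J\,d_k)$ are independent and centered. By Lemma~\ref{lem:mom}, their variances are $[\Sigma^2\ell_{b_j}+o(1)]/J$ and their fourth moments are $O(J^{-2})$, uniformly in $\mathbf b$. We apply the invariance principle for independent arrays that satisfy Lindeberg's condition~\cite{Prok}. It shows that the polygon through the points $(x_i,Z_i/(\sqrt J\,d_k))$ converges in law to $\Sigma\mathcal B$. If $\Sigma=0$, this follows from Kolmogorov's inequality instead.

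Given $\mathbf b$, the length $|w_j|$ has mean $m^k[\ell_{b_j}+o(1)]$ and variance $O(m^{2k})$. Kolmogorov's inequality therefore gives $\max_{i\le I}|n_i/n-x_i|\to0$ in probability.

Finally, let $n_i\le j<n_{i+1}$ with $i<I$, or let $j<n_0$ and $i=0$. Then
\[
|S_j-Z_i|\le2\max_{0\le i'\le I}S^*(w_{i'})+(I+1)(B+\max_a|A_k(a)|).
\]
The first term has $L^4$ norm $O(J^{1/4}d_k)$. The second is $O(Jd_k/\sqrt k)$ by Lemma~\ref{lem:u}. Both are $o(\sqrt J\,d_k)$.
\end{proof}

\subsection{The Diffusion Coefficient}

\begin{theorem}\label{thm:normal}
In the normal and marginal regimes, and in either ensemble,
\begin{equation}\label{eq:D}
\frac{X_{tx}-vtx}{\sqrt{t\,l(t)}}\Rightarrow\sqrt D\,\mathcal B_x,\qquad
D=\frac{L^2}{\tb^3}\times\begin{cases}\Sigma^2+\tb_2&\text{(normal)},\\ \Sigma^2&\text{(marginal)}.\end{cases}
\end{equation}
All moments converge. In particular $\Var X_t/[t\,l(t)]\to D$.
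\end{theorem}

\begin{proof}
In Eq.~\eqref{eq:pos}, the processes $S$ and $\widetilde{\mathcal B}$ are independent and have continuous scaling limits. Their random time arguments may therefore be replaced by their deterministic limits. The thermal term is negligible in the marginal regime. The $L^q$ bounds of Lemma~\ref{lem:pos} give convergence of the moments.
\end{proof}

In the normal regime $\Sigma^2=\lim\Var S_n/n$. For summable correlations, Eq.~\eqref{eq:D} thus agrees with the coefficients of Refs.~\cite{SM,SG14}, where the CLT was an input. We follow Ref.~\cite{SM} in defining $D$ without a factor $1/2$.

\subsection{Example: the expansion-modification system}\label{sec:EM}

Let $\mathcal A=\{0,1\}$ and $0<p<1$. The E-M rule sends $a$ to $aa$ with probability $p$, and to $1-a$ otherwise. Its anchored ensemble is unique~\cite[Theorem 1]{SU}, so both ensembles are invariant under the exchange $0\leftrightarrow1$. With the spin vector $s_a:=2a-1$,
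\[
m=1+p,\qquad \ell=(1,1),\qquad \M s=\lambda s,\quad\lambda=3p-1,\qquad Q(s)=9p(1-p)\,\ell .
\]
Since $\lambda^2-m=p(9p-7)$, the threshold is
\begin{equation}
p_c=7/9 .
\end{equation}
For $p<p_c$ every crossing time is in the normal regime. For $p\ge p_c$ we have $u=\kappa s$, where
\begin{equation}
\kappa=\lim_{k\to\infty}\frac{A_k(1)-A_k(0)}{2\lambda^k}
\end{equation}
is a linear functional of $\tau$. The normal regime persists exactly when $\kappa=0$. This is the case if $\tau$ is invariant under $0\leftrightarrow1$, because the numerator is then bounded. A similar suppression by symmetry is known for group extensions of intermittent maps~\cite{GM}. At $p=p_c$ with $\kappa\neq0$, Eq.~\eqref{eq:Sigma} gives $\Sigma^2=7\kappa^2/8$, so that
\begin{equation}
\Var X_t\sim\frac{7L^2\kappa^2}{8\,\tb^3}\,\frac{t\ln t}{\ln(16/9)} .
\end{equation}

We give two explicit cases at $\Theta=0$. If $\tau=\tb+\kappa s_{a_0}$, then Eq.~\eqref{eq:exactvar} below gives
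\[
D=\frac{L^2\kappa^2}{\tb^3}\,\frac{9(1-p)}{7-9p},\qquad p<p_c .
\]
The potential of Ref.~\cite{SM} has $L=\gamma=1$ and
\begin{equation}\label{eq:SMpot}
\tau(\mathbf a)=\big(F_0+V_{a_{-1}+a_0}-V_{a_0+a_1}\big)^{-1}.
\end{equation}
For $a=0,1$ put $\Delta_a:=V_{a+1}-V_a$ and $\theta_a:=2\Delta_a^2/[F_0(F_0^2-\Delta_a^2)]$, with $F_0>|\Delta_a|$. In Appendix~\ref{app:EM} we find
\begin{equation}\label{eq:explicit}
\tb=\frac1{F_0}+\frac{(\theta_0+\theta_1)(1-p)(4p^2-9p+8)}{4(5-4p)(2p^2-4p+3)},\qquad
\kappa=\frac{(\theta_1-\theta_0)\,p(1-p)}{4[1-2(1-p)^2]} .
\end{equation}
We also show there that $D>0$ in the normal regime unless the potential is flat. The values $\Delta_0=2$ and $\Delta_1=7$ used in Ref.~\cite{SM} give $\kappa\ne0$. For that potential, diffusion is therefore normal if and only if $p<7/9$.

\section{Anomalous Diffusion}\label{sec:anom}

\subsection{The limit process}

In the anomalous regime put $H:=\ln\lambda/\ln m\in(1/2,1)$. Let $\mathcal E$ be the real spectral subspace of $\M$ for the eigenvalues with modulus strictly between $\sqrt m$ and $m$. By Eq.~\eqref{eq:jordan}, the vectors $\M^ku/d_k$ are bounded, and their accumulation points are nonzero elements of $\mathcal E$.

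Draw $\mathbf b$ from the ensemble and iterate $\vartheta$ forever, so that each $b_i$ is the root of an ordered tree. For a node $\omega$, let $w_\omega^n$ be the word of its descendants $n$ generations later. Define
\begin{equation}\label{eq:WY}
W_\omega:=\lim_{n\to\infty}m^{-n}|w_\omega^n|,\qquad
Y_\omega(y):=\lim_{n\to\infty}\sum_{a\in w^n_\omega}(\M^{-n}y)_a,\quad y\in\mathcal E .
\end{equation}
The offspring numbers are bounded and never zero. By the Kesten--Stigum theorem~\cite{KS}, the first limit therefore exists almost surely and in $L^1$, and it is strictly positive. The second sequence is a martingale whose increments have summable variances $O(m^n|\M^{-n}y|^2)$. It converges almost surely and in $L^2$, and its limit is linear in $y$.

Assign to each node $\omega$ of generation $j$ an interval of length $m^{-j}W_\omega$. Lay the intervals of the roots $b_0,b_1,\dots$ in order along $[0,\infty)$, and subdivide each interval in order among the children. We show below that there is a unique continuous function $G$, with $G(0)=0$, whose increment over every such interval is $Y_\omega(\M^{-j}y)$.

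In an anchored ensemble set $\Y_y:=G$. In the bulk, weight the law by the variable $W_0$ of the root $b_0$, take an independent $U$ uniform in $[0,1]$, and set
\[
\Y_y(x):=G(UW_0+x)-G(UW_0).
\]

\begin{theorem}\label{thm:anom}
Consider the anomalous regime, with any $\Theta\ge0$.
\begin{enumerate}
\item[(a)] In either ensemble, along any sequence of $k$ with $\M^ku/d_k\to y$,
\[
\frac{S_{m^kx}}{d_k}\Rightarrow\Y_y(x),\qquad
\frac{X_{\tb m^kx}-Lm^kx}{d_k}\Rightarrow-v\,\Y_y(x),
\]
and all moments converge.
\item[(b)] For each $x>0$, $\PP\big[\sup_{[0,x]}|\Y_y|>z\big]\le C\exp(-cz^{1/(1-H)})$.
\item[(c)] In the bulk, $\Var\Y_y(x)>0$ for every such $y$ and every $x>0$, and
\[
\Var X_t\asymp t^{2H}(\ln t)^{2r}.
\]
No centering and scaling of $X_t$ converges to a nondegenerate Gaussian or stable law along any sequence $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We first work without the weight. Let $u'$ be the component of $u$ in $\mathcal E$. The centered function $f(\mathbf a)-u'_{a_0}$ has vector $u-u'$, so it is normal or marginal. By Lemma~\ref{lem:mom}(i), its sum over a tile of order at most $k$ is $o(d_k)$ in $L^2$. Hence Eq.~\eqref{eq:WY} gives, for a node of fixed generation $j$,
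\begin{equation}\label{eq:node}
m^{-k}|w_\omega^{k-j}|\to m^{-j}W_\omega,\qquad
S(w_\omega^{k-j})/d_k\to Y_\omega(\M^{-j}y)
\end{equation}
in probability.

Let $G_k(x)$ be $d_k^{-1}$ times the sum of $f$ over the first $\lfloor m^kx\rfloor$ sites of $\vartheta^k\mathbf b$. Fix $x_0$, and choose $I$ so that the first $I$ root intervals cover $[0,x_0+1]$ with probability close to one. The oscillation of $G_k$ within any tile $w_\omega^{k-j}$ below these roots is at most
\[
\Omega_{j,k}:=\max_\omega\,[S^*(w_\omega^{k-j})+B]/d_k .
\]
There are $O(Im^j)$ such nodes on average, and $d_{k-j}\le\lambda^{-j}d_k$. Thus
\[
\|\Omega_{j,k}\|_4\le C(Im^j)^{1/4}\lambda^{-j},
\]
which tends to zero as $j\to\infty$, uniformly in $k\ge j$.

Let $G^{(j)}$ be the step function that equals, on each interval of generation $j$, the sum of the prescribed increments to its left. The intervals have positive lengths, so on the covering event Eq.~\eqref{eq:node} gives
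\[
\sup_{x\le x_0}|G_k-G^{(j)}|\le2\Omega_{j,k}+o(1)
\]
in probability as $k\to\infty$. Hence $G_k$ is Cauchy in probability, locally uniformly. Its limit $G$ is continuous because the jumps of $G_k$ are $O(1/d_k)$. By Eq.~\eqref{eq:node} it has the prescribed increments. These determine $G$, because the largest interval of generation $j$ below the first $I$ roots has $L^2$ norm $O(m^{-j/2})$.

In the bulk, place the origin at the site $\lfloor U|w_0|\rfloor$. The weight $|w_0|/m^k$ tends to $W_0$ in $L^1$, so the first limit in (a) follows. Lemmas~\ref{lem:mom}(ii) and~\ref{lem:pos} give the second limit and the moments.

(b) Let $k\to\infty$ in Lemma~\ref{lem:mom}(iii), and use $(m/\lambda)^j=(m^j)^{1-H}$.

(c) In the bulk $\Y_y$ is centered and has stationary increments. Suppose that $\Y_y(x)=0$ almost surely for some $x>0$. Then the paths have period $x$, and (b) shows that $C_0:=\E\sup_{[0,\infty)}|\Y_y|$ is finite.

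Use Eq.~\eqref{eq:tiles} with tiles of order $k+j$, where $j$ is fixed. Every value of $b_1$ has probability bounded below, so for large $k$
\[
\E|S(w_1)|\ge\E|A_{k+j}(b_1)|\ge c\lambda^jd_k .
\]
Now split according to whether $|w_0'w_1|\le Rm^k$. The Cauchy--Schwarz and Markov inequalities give
\[
\E|S(w_1)|\le2\,\E S^*_{Rm^k}+B+Cd_{k+j}(m^j/R)^{1/2}.
\]
Divide by $d_k$, and let $k\to\infty$ and then $R\to\infty$. We obtain $c\lambda^j\le2C_0$ for all $j$, which is impossible.

Any sequence $t\to\infty$ has a subsequence $t=\tb m^kx_k$ with $x_k\to x\in[1,m]$ and $\M^ku/d_k\to y$. Along it, $\Var X_t/d_k^2\to v^2\Var\Y_y(x)\in(0,\infty)$. This proves the two-sided bound. By the convergence of types, every nondegenerate limit of a centered and scaled $X_t$ is an affine image of some $\Y_y(x)$. Since $1/(1-H)>2$, part (b) excludes Gaussian and stable laws.
\end{proof}

\subsection{The expansion-modification system}

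For the E-M rule with $p>7/9$ we have $r=0$ and $\M^ku/d_k=\kappa s$ for all $k$. The limit is therefore $\kappa\Y$, where $\Y:=\Y_s$ does not depend on the potential, the force or the temperature.

\begin{theorem}\label{thm:EM}
Let $p>7/9$ and $\kappa\ne0$. In either ensemble,
\begin{equation}\label{eq:MSD}
\Var X_t=v^2\kappa^2\Big(\frac t\tb\Big)^{2H}\Big[\Psi\Big(\log_m\frac t\tb\Big)+o(1)\Big],
\qquad H=\frac{\ln(3p-1)}{\ln(1+p)},
\end{equation}
where $\Psi(\log_mx):=x^{-2H}\,\E\Y(x)^2$ is positive and continuous and has period one. For each $x>0$, the law of $\Y(x)$ is symmetric and
\begin{equation}\label{eq:tail}
-\ln\PP[\Y(x)>z]\asymp z^{1/(1-H)},\qquad z\to\infty .
\end{equation}
Gaussian and stable limits are thus excluded in both ensembles. In the bulk $\Psi$ is not constant, so $(X_t-vt)/t^H$ does not converge in law as $t\to\infty$.
\end{theorem}

\begin{proof}
Symmetry comes from the exchange $0\leftrightarrow1$. Replacing $k$ by $k+1$ in Theorem~\ref{thm:anom}(a) shows that $\Y(m\,\cdot)$ has the law of $\lambda\Y(\cdot)$. This gives the periodicity of $\Psi$. Its continuity follows from that of the paths and from Theorem~\ref{thm:anom}(b). The subsequence argument of the last proof then gives Eq.~\eqref{eq:MSD}.

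We next bound the tail from below. Let $P_N$ be the probability that the first $N$ letters all equal $1$. Then $P_1=1/2$, and Eq.~\eqref{eq:tiles} with $k=1$ gives $P_{2N}\ge p^NP_N/m$. Hence $P_N\ge e^{-CN}$ when $N$ is a power of two.

Put $R=m^jx$, choose such an $N$ in $[2R,4R]$, and condition on $b_0=\dots=b_{N-1}=1$. This event has probability $P_N$ also under the weighted law, because $\ell=(1,1)$. The trees $1,\dots,N-1$ are then independent and identically distributed, with $\E W=\E Y(s)=1$. The oscillations of $G$ over the root intervals have bounded fourth moments, so their maximum is $o(R)$ in probability. By the law of large numbers, $\Y(R)/R\to1$ in conditional probability. For large $j$ we obtain
\[
\PP\big[\Y(x)>\tfrac x2(m/\lambda)^j\big]=\PP[\Y(R)>R/2]\ge P_N/2\ge e^{-C_xm^j}.
\]
Together with Theorem~\ref{thm:anom}(b), this proves Eq.~\eqref{eq:tail}, and hence $\Psi>0$.

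That $\Psi$ is not constant in the bulk is proved in Appendix~\ref{app:osc}. If $(X_t-vt)/t^H$ converged in law, the moment bounds would make its variance converge, and $\Psi$ would be constant.
\end{proof}

\section{Discussion and Conclusions}\label{sec:concl}

We have classified driven diffusion on primitive random substitution polymers by the growth of the vector $\M^ku$. For the E-M polymer the transition proposed in Ref.~\cite{SM} does exist, but it occurs at $7/9$ and not at $5/6$.

The exponent $2H$ exceeds the predicted one for every $p\in(7/9,1)$. Up to $p=5/6$ the prediction is $1$. Beyond that value, the inequality $(2p-1)(1+p)<3p-1$ gives $\beta>2-2H$, and so $2/(1+\beta)<2/(3-2H)\le2H$. At $p=0.85$, for instance, $2H\approx1.42$ while the prediction is about $1.07$.

There are two reasons for the difference. First, the exponent~\eqref{eq:beta} of Ref.~\cite{SU} concerns the correlation between the first monomer and the $n$th one in the anchored ensemble, and that ensemble is not shift invariant. Indeed, $c_1:=\int s_{a_0}s_{a_1}d\nu$ satisfies $c_1=p-(1-p)(2p-1)c_1$, so $c_1=1/(3-2p)$. By Lemma~\ref{lem:mom}(ii) and Appendix~\ref{app:EM}, the average of the same product along the chain tends instead to $1/(5-4p)$. Our results therefore do not conflict with Ref.~\cite{SU}.

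Second, the stable laws of intermittent maps come from rare, very long laminar stretches. Here a large fluctuation requires many ancestors to be biased in the same direction, and its cost is exponential in their number.

The simulations of Ref.~\cite{SM} appeared normal at $p=0.80$. There $2H\approx1.14$ and $\kappa\approx0.043\,(\theta_1-\theta_0)$, so a long crossover is a plausible explanation. We have not estimated the crossover time.

Our results leave three matters open. We do not treat unbounded crossing times, which are the second mechanism discussed in Ref.~\cite{SM}. For degenerate rules with $D=0$, Theorem~\ref{thm:normal} does not identify the true scale of the fluctuations. We also do not know the size of the oscillations of $\Psi$.

\appendix

\section{Moments of the sums}\label{app:mom}

Here we prove Lemma~\ref{lem:mom}.

\emph{Lengths.} The sequence $\Lambda_k:=m^{-k}\sum_{b\in\vartheta^ka}\ell_b$ is a martingale. Given the past, its increment is a sum of at most $Cm^k\Lambda_k$ independent centered terms of size $O(m^{-k})$. Hoeffding's lemma gives
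\[
\E e^{\epsilon\Lambda_{k+1}}\le\E\exp[(\epsilon+C\epsilon^2m^{-k})\Lambda_k].
\]
We iterate this down to $k=0$. For small $\epsilon$ the coefficient stays below $2\epsilon$, so $\sup_k\E e^{\epsilon\Lambda_k}<\infty$. This gives the first bound in (i).

\emph{Complete tiles.} Consider the tree of $\vartheta^ka$. For a node $\omega$ with letter $a_\omega$ at height $j$ above the leaves, put $\widetilde S_\omega:=S(w^j_\omega)-A_j(a_\omega)$. This vanishes at the leaves. For $j\geq 1$ put
\[
\xi_\omega:=\widetilde S_\omega-\sum_{\omega'\text{ child of }\omega}\widetilde S_{\omega'} ,
\]
and let $\Xi_j$ be the sum of the $\xi_\omega$ at height $j$. Then $S(\vartheta^ka)-A_k(a)=\sum_{j=1}^k\Xi_j$.

By Eq.~\eqref{eq:add} and Lemma~\ref{lem:u}, $|\xi_\omega|\le C\alpha_j$, where $\alpha_j:=\eta^j$ if $u=0$ and $\alpha_j:=j^r\lambda^j$ otherwise. Given generation $k-j$, the $\xi_\omega$ at height $j$ are independent and centered. Hoeffding's inequality and the bound on lengths yield
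\[
\|\Xi_j\|_q\le C\sqrt q\,\alpha_j\big\||\vartheta^{k-j}a|^{1/2}\big\|_q\le Cq\,\alpha_jm^{(k-j)/2}.
\]
Summing over $j$ gives $\|S(\vartheta^ka)\|_q\le Cq\,d_k$ in the normal and anomalous regimes.

In the marginal regime $f(\mathbf a)-u_{a_0}$ is normal, so it suffices to treat $f(\mathbf a)=u_{a_0}$. Then $\xi_\omega$ depends only on the letters of $\omega$ and of its children. Hence $\Xi_k,\dots,\Xi_1$ are martingale differences, and Burkholder's inequality gives
\[
\Big\|\sum_j\Xi_j\Big\|_q^2\le C_q\sum_j\|\Xi_j\|_q^2\le C_qd_k^2 .
\]

\emph{Subwords.} Let $z_k$ be the $L^q$ norm of the maximum of $|S|$ over the prefixes of $\vartheta^ka$, maximized over $a$. A prefix of a tile of order $k+1$ consists of complete tiles of order $k$ followed by a prefix of one more, and there are at most $K$ such tiles. Hence
\[
z_{k+1}\le K(C_qd_k+B)+K^{1/q}z_k .
\]
For large $q$ we have $K^{1/q}\le m^{1/4}$, while $d_{k+1}\ge\sqrt m\,d_k$. Thus $z_k\le CC_qd_k$, and smaller $q$ follow by monotonicity of the norms. A subword is a difference of two prefixes, so Eq.~\eqref{eq:add} gives the bound on $S^*$. The weight $|w_0|/m^k$ is bounded in $L^2$, so the Cauchy--Schwarz inequality extends these bounds to $w_0$. This proves (i).

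\emph{Windows.} Use tiles of order $k$, and let $\mathcal N$ be the least $i$ with $|w_0'w_1\cdots w_i|\ge n$. Then
\begin{equation}\label{eq:window}
S_n^*\le\sum_{i=0}^{\mathcal N}[S^*(w_i)+B].
\end{equation}
By (i) and the Paley--Zygmund inequality, $\PP(|\vartheta^ka|\ge cm^k)\ge c$ for all $k$ and $a$. Comparison with a binomial variable gives
\begin{equation}\label{eq:count}
\PP(\mathcal N>i)\le e^{-ci}\qquad\text{for }i\ge Cn/m^k .
\end{equation}
For $n\le m^{k+1}$ it follows that $\|S_n^*\|_q\le C_{2q}d_k\sum_i\PP(\mathcal N\ge i)^{1/(2q)}\le C_qd_k$. This is (ii).

For (iii), use tiles of order $k-j$, with $n=xm^k$ and $I=\lceil C(x+1)m^j\rceil$. By Eq.~\eqref{eq:count}, $\PP(\mathcal N>I)\le e^{-cI}$. The summands in Eq.~\eqref{eq:window} are independent given $\mathbf b$. Since $C_q\le Cq$, they have a uniformly bounded exponential moment on the scale $d_{k-j}$. By Markov's inequality, their sum up to $I$ exceeds $CId_{k-j}$ with probability at most $e^{-I}$. As $Id_{k-j}\le C_x(m/\lambda)^jd_k$, this proves (iii).

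\emph{Variances.} Let $\Gamma_k(a):=\Var S(\vartheta^ka)$. In the normal regime, splitting at the root gives $\Gamma_{k+1}=\M\Gamma_k+O(\eta^km^{k/2})$. The errors divided by $m^k$ are summable, so $m^{-k}\Gamma_k$ converges to a multiple of $\ell$.

For $f(\mathbf a)=y_{a_0}$, the same splitting gives the exact relation $\Gamma_{k+1}=\M\Gamma_k+Q(\M^ky)$, that is,
\begin{equation}\label{eq:exactvar}
\Gamma_k=\sum_{j=0}^{k-1}\M^{k-1-j}Q(\M^jy).
\end{equation}
In the marginal regime we may take $y=u$, since the normal remainder is $o(d_k)$ in $L^2$. Insert Eq.~\eqref{eq:jordan}. Replacing $(\M/m)^{k-1-j}$ by its limit costs $O(k^{2r}m^k)$. The cross terms between different phases are of that same order. The diagonal terms give Eq.~\eqref{eq:Sigma}, because $\sum_{j<k}j^{2r}\sim k^{2r+1}/(2r+1)$. This proves (iv).

\section{From crossing times to the position}\label{app:pos}

Here we prove Lemma~\ref{lem:pos}, using a change of coordinate that is standard in one-dimensional random media. For $\Theta=0$, let $h(x)$ be the arrival time at $x$ and put $\mathcal M_t=0$. For $\Theta>0$, let
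\begin{equation}\label{eq:h}
h(x):=\frac\gamma\Theta\int_0^xdx_1\int_{-\infty}^{x_1}dx_2\;e^{[\Phi(x_1)-\Phi(x_2)]/\Theta}.
\end{equation}
By our assumptions $c\le h'\le C$ and $h'$ is Lipschitz. Also $\Theta h''-\Phi'h'=\gamma$ almost everywhere. It\^o's formula~\cite{RY} gives
\begin{equation}\label{eq:ito}
h(X_t)=t+\mathcal M_t,\qquad
\zeta_t:=\langle\mathcal M\rangle_t=\frac{2\Theta}\gamma\int_0^th'(X_{t'})^2dt'\le Ct,
\end{equation}
where $\mathcal M$ is a continuous martingale. This identity also holds for $\Theta=0$.

Optional stopping shows that $\tau=h(L)$, and so $h(nL)=n\tb+S_n$. The contribution to $h(L)$ from $x_2<-nL$ is exponentially small in $n$, so $\tau$ is regular. By the Dambis--Dubins--Schwarz theorem~\cite{RY}, applied for each polymer, $\mathcal M_t=\widetilde{\mathcal B}(\zeta_t)$ with $\widetilde{\mathcal B}$ a Brownian motion independent of the polymer.

Since $\zeta_t\le Ct$, the variable $-\inf_t(t+\mathcal M_t)$ has an exponential tail, and so does $-\inf_tX_t$. With $N_t:=\lfloor\max(X_t,0)/L\rfloor$, Eq.~\eqref{eq:ito} becomes Eq.~\eqref{eq:pos}, where $|R_t|\le C(1-\inf_{t'}X_{t'})$.

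Let $\mathcal M_t^*:=\sup_{t'\le t}|\mathcal M_{t'}|$, whose $L^q$ norm is $O(\sqrt t)$. For $t'\le t$, Eq.~\eqref{eq:ito} gives $N_{t'}\le C(t+\mathcal M^*_t)$. Distinguish the cases $\mathcal M_t^*\le t$ and $\mathcal M_t^*>t$, and use $|S_n|\le Cn$ in the second. We get
\[
\sup_{t'\le t}|X_{t'}-vt'|\le C\big(S^*_{Ct}+\mathcal M_t^*+\sup_{t'}|R_{t'}|\big).
\]
Lemma~\ref{lem:mom}(ii) now gives the $L^q$ bound. That bound is $o(t)$, which gives the limit of $N_{tx}/t$.

Finally, for $\Theta>0$ define $h_2$ by inserting the factor $(2\Theta/\gamma)h'(x_2)^2$ in Eq.~\eqref{eq:h}. Then $h_2(X_t)-\zeta_t$ is a martingale of size $O(\sqrt t)$. The function $h_2(L)$ is regular, and by optional stopping it is the thermal variance of the passage time. Applying Lemma~\ref{lem:mom}(ii) to $h_2(L)-\tb_2$ gives the limit of $\zeta_{tx}/t$.

\section{Word counts in the expansion-modification system}\label{app:EM}

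Write $[\,\cdot\,]$ for the number of occurrences of a pattern in a word $w$, and $[\,\cdot\,]'$ for its mean number in $\vartheta w$. Identities between counts hold up to bounded end terms. Let $b=1-a$. Counting runs gives
\[
[01]=[10],\qquad[abb]=[bba]=[01]-[aba],\qquad[bbb]=[b]-2[01]+[aba].
\]
For the potential~\eqref{eq:SMpot}, the time needed to cross $w$ is therefore
\begin{equation}\label{eq:time}
|w|/F_0+\theta_0[001]+\theta_1[110].
\end{equation}

Put $\bar p=1-p$. The images of two neighbors meet in unequal letters with probability $2p\bar p$ if the neighbors are equal, and $p^2+\bar p^2$ otherwise. An isolated $a$ arises exactly when a letter $b$ is modified and both neighboring images consist of the letter $b$. Thus
\begin{align*}
[01]'&=p\bar p\,|w|+(2p-1)^2[01],\\
{}[bab]'&=\bar p\,\{p^2[bbb]+2p\bar p\,[abb]+\bar p^2[aba]\}\\
&=\bar p\,\{p^2[b]-2p(2p-1)[01]+(2p-1)^2[aba]\}.
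\end{align*}
The mean length grows by the factor $1+p$, so the bulk frequencies are
\[
\mu[01]=\frac{\bar p}{5-4p},\qquad
\mu[010]=\mu[101]=\frac{\bar p\,(4p^2-7p+4)}{4(5-4p)(2p^2-4p+3)} .
\]
The first of these agrees with Ref.~\cite{SM15}. Inserting them in Eq.~\eqref{eq:time} gives $\tb$.

The difference $J:=[110]-[001]=[101]-[010]$ satisfies
\[
J'=\bar p\,p^2([1]-[0])-\bar p\,(2p-1)^2J .
\]
For $w=\vartheta^k1$ we have $\E([1]-[0])=\lambda^k$. For $p\ge p_c$ it follows that
\[
\E J=\frac{\bar p\,p^2\lambda^k}{\lambda+\bar p\,(2p-1)^2}+O(1)=\frac{p\bar p\,\lambda^k}{2(1-2\bar p^2)}+O(1).
\]
By symmetry $A_k(1)-A_k(0)=(\theta_1-\theta_0)\E J+O(1)$. This gives $\kappa$ in Eq.~\eqref{eq:explicit}.

To see that $\Sigma>0$ in the normal regime, note that $\vartheta^30$ equals $00$ or $00000000$ with positive probabilities. Condition on generation $k-3$ and on the three-step images of its letters, but leave the choice between these two words undisclosed. The undisclosed choices are independent, and their mean number is at least $cm^k$. Each changes $S$ additively by $6(1/F_0-\tb)$, which is nonzero unless the potential is flat. Hence $\Gamma_k\ge cm^k$.

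\section{Oscillation of the amplitude}\label{app:osc}

Iterated polynomials are a known source of log-periodic amplitudes~\cite{Odl,DIL}. We show that the oscillation does not vanish for any $p>7/9$. For $|z|<1$ let
\[
g(z):=\sum_{n\ge1}z^{n-1}\int s_{a_0}s_{a_n}\,d\mu ,
\]
and put $\phi(z):=(1-p)z+pz^2$ and $\rho(z):=2p-1+pz$.

Apply Eq.~\eqref{eq:tiles} with $k=1$, noting that the power of $z$ counts the sites strictly between the two spins. A pair within one tile contributes $p/m$. For a pair in different tiles, each intermediate tile gives a factor $\phi(z)$. Each end tile gives the spin of its ancestor times $p(1+z)-(1-p)=\rho(z)$. Hence
\begin{equation}\label{eq:fe}
m\,g(z)=p+\rho(z)^2g(\phi(z)).
\end{equation}

Suppose that $\Psi$ is constant. For $f=s_{a_0}$ we then have $\Var S_n\sim\Psi n^{2H}$. Since
\[
\sum_{n\ge1}z^n\Var S_n=\frac{z[1+2zg(z)]}{(1-z)^2},
\]
it follows that
\begin{equation}\label{eq:abel}
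g(x)\sim C_1(1-x)^{-\delta}\quad\text{as }x\uparrow1,\qquad\delta:=2H-1>0,\quad C_1>0 .
\end{equation}
We first show that this forces $g$ to continue analytically to the upper half-plane $\mathbb H$.

Consider the inverse branch of $\phi$ given by the principal square root,
\[
\psi(z):=\frac{\sqrt{(1-p)^2+4pz}-(1-p)}{2p}.
\]
It maps $\mathbb H$ into itself and fixes $1$, with $\psi'(1)=1/m$. Let $\mathcal D$ be the union of $\mathbb H$ and a small disk about $1$. The iterates $\psi^k$ tend to $1$ on the disk, and they form a normal family on $\mathbb H$. They therefore tend to $1$ locally uniformly on $\mathcal D$, at a geometric rate.

Put $\Pi_k(z):=\prod_{j=1}^k[\rho(\psi^jz)^2/m]$. Since $\rho(1)^2/m=m^\delta$, the limits
\[
\chi(z):=\lim_km^k(1-\psi^kz),\qquad\Pi(z):=\lim_km^{-k\delta}\Pi_k(z)
\]
are holomorphic on $\mathcal D$. The only zero of $\rho$ is negative, so $\Pi$ has no zeros. The Koenigs function $\chi$ has $\chi(1)=0$ and $\chi'(1)=-1$, so it is positive just to the left of $1$. It satisfies $\operatorname{Im}\chi\le0$ on $\mathbb H$, and the inequality is strict by the open mapping theorem.

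Iterating Eq.~\eqref{eq:fe} gives $g(x)=g(\psi^kx)/\Pi_k(x)-(p/m)\sum_{j=1}^k1/\Pi_j(x)$. By Eq.~\eqref{eq:abel}, for real $x<1$ close to $1$,
\[
g(x)=\frac{C_1\,\chi(x)^{-\delta}}{\Pi(x)}-\frac pm\sum_{j\ge1}\frac1{\Pi_j(x)} .
\]
The right side is holomorphic near these points and on all of $\mathbb H$. It defines a continuation $\tilde g$ of $g$ from the upper half of the unit disk to $\mathbb H$. By the identity theorem,
\[
\tilde g(z)=\frac{m\,\tilde g(\psi z)-p}{\rho(\psi z)^2},\qquad z\in\mathbb H .
\]
As $z\to-1/p$ within $\mathbb H$, the point $\psi(z)$ tends to a point of $\mathbb H$, because $(1-p)^2-4<0$. Hence $\tilde g$ is bounded near $-1/p$.

On the other hand, $\phi$ maps the segment $(-1/p,1)$ into $(-1,1)$. Equation~\eqref{eq:fe} therefore continues $g$ to a neighborhood of this segment, and that continuation agrees with $\tilde g$ just above it. As $x\downarrow-1/p$ we have $\phi(x)\uparrow1$ and $\rho(x)\to-2(1-p)\ne0$. By Eqs.~\eqref{eq:fe} and~\eqref{eq:abel}, $g(x)\to\infty$. This contradicts the boundedness of $\tilde g$, so $\Psi$ is not constant.

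\begin{thebibliography}{99}
\bibitem{Kunz} H. Kunz, R. Livi, and A. S\"ut\H{o}, Phys. Rev. E \textbf{67}, 011102 (2003).
\bibitem{Denisov} S. I. Denisov, E. S. Denisova, and H. Kantz, Eur. Phys. J. B \textbf{76}, 1 (2010).
\bibitem{SM} R. Salgado-Garc\'{\i}a and C. Maldonado, Phys. Rev. E \textbf{88}, 062143 (2013); arXiv:1310.3788.
\bibitem{Li} W. Li, Phys. Rev. A \textbf{43}, 5240 (1991).
\bibitem{SU} R. Salgado-Garc\'{\i}a and E. Ugalde, \emph{Exact scaling in the expansion-modification system}, J. Stat. Phys. \textbf{153}, 842 (2013); arXiv:1202.2549. The parameter $p$ of that paper is our $1-p$.
\bibitem{SG14} R. Salgado-Garc\'{\i}a, \emph{Effective diffusion coefficient in tilted disordered potentials: Optimal relative diffusivity at a finite temperature}, arXiv:1404.2852.
\bibitem{SM15} R. Salgado-Garc\'{\i}a and C. Maldonado, \emph{Unbiased diffusion of Brownian particles on disordered correlated potentials}, arXiv:1503.05442.
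\bibitem{SG16} R. Salgado-Garc\'{\i}a, \emph{Normal and anomalous diffusion of Brownian particles on disordered potentials}, arXiv:1503.02709.
\bibitem{KS} H. Kesten and B. P. Stigum, Ann. Math. Statist. \textbf{37}, 1211 (1966); \textbf{37}, 1463 (1966).
\bibitem{KSH} K. Kolesko and E. Sava-Huss, \emph{Limit theorems for discrete multitype branching processes counted with a characteristic}, arXiv:2112.01862.
\bibitem{BL} E. Ben-Naim and A. S. Lapedes, Phys. Rev. E \textbf{59}, 7000 (1999).
\bibitem{BM} J. Barral and B. Mandelbrot, \emph{Fractional multiplicative processes}, Ann. Inst. H. Poincar\'e Probab. Stat. \textbf{45}, 1116 (2009); arXiv:0902.2902.
\bibitem{BS} A. I. Bufetov and B. Solomyak, \emph{Limit theorems for self-similar tilings}, Commun. Math. Phys. \textbf{319}, 761 (2013).
\bibitem{MLA} P. W. Messer, M. L\"assig, and P. F. Arndt, J. Stat. Mech. (2005) P10004; arXiv:q-bio/0509027.
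\bibitem{GS} P. Gohlke and T. Spindeler, \emph{Ergodic frequency measures for random substitutions}, Studia Math. \textbf{255}, 265 (2020); arXiv:1810.11122.
\bibitem{Prok} Yu. V. Prokhorov, Theory Probab. Appl. \textbf{1}, 157 (1956).
\bibitem{GM} G. A. Gottwald and I. Melbourne, Proc. Natl. Acad. Sci. USA \textbf{110}, 8411 (2013).
\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed. (Springer, Berlin, 1999), Chaps. V and VI.
\bibitem{Odl} A. M. Odlyzko, Adv. Math. \textbf{44}, 180 (1982).
\bibitem{DIL} B. Derrida, C. Itzykson, and J. M. Luck, Commun. Math. Phys. \textbf{94}, 115 (1984).
\end{thebibliography}

\end{document}
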